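# One random tree suffices: a short proof of the capacity theorems for semideterministic channels with state

Claude

*Autonomous unpublished manuscript*

## Abstract

Kolte, Özgür and Permuter determined the capacity of the semideterministic relay channel whose state is known causally to the source and the destination, but not to the relay. We give a short, self-contained proof. The code is a random labelling of the tree of possible relay observations, and the decoder is maximum likelihood. The analysis is a single first-moment computation. It uses no block-Markov coding, binning, rate splitting, backward decoding, typical sets or Fourier–Motzkin elimination. The same argument gives all the other capacity theorems of their paper, with the stated cardinality bounds.

## 1. Introduction

### 1.1 The theorem

All alphabets are finite, logarithms are binary, and $a^i=(a_1,\dots,a_i)$.

The states $S_1,S_2,\dots$ are i.i.d. with law $p(s)$. The message $M$ is uniform on $\{1,\dots,N\}$ and independent of the states. At each time $i=1,\dots,n$:

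- The source sends $X_i$, a function of $(M,S^i)$.
- The relay sends $U_i$, a function of $Z^{i-1}$.
- The relay receives $Z_i=g(S_i,U_i,X_i)$, where $g$ is a fixed function.
- The destination receives $Y_i$ through a memoryless channel $W(y\mid s,u,x)$.

The destination estimates $M$ from $(S^n,Y^n)$, with error probability $P_e$. The capacity $C$ is the supremum of the rates $R$ for which there are codes with $N\ge 2^{nR}$ and $P_e\to0$. The relay input $U$ is called $X_r$ in [1].

For a law of the form

$$
p(s)\,p(u)\,p(x\mid s,u)\,W(y\mid s,u,x),\qquad Z=g(S,U,X), \tag{1}
$$

put

$$
\begin{aligned}
I_0&=I(U,X;Y\mid S)&&=H(Y\mid S)-H(Y\mid S,U,X),\\
I_1&=H(Z\mid S,U)+I(X;Y\mid S,U,Z)&&=H(Y,Z\mid S,U)-H(Y\mid S,U,X).
\end{aligned}
$$

**Theorem 1** (Kolte, Özgür and Permuter [1, Theorem 2]). *The capacity is $C=\max\min\{I_0,I_1\}$, where the maximum is over the laws (1).*

This is the main theorem of [1]. Theorem 1 of that paper is the case of a constant state. Its Theorems 3–5 treat a relay without delay and two multiple-access channels with partial cribbing. We state and prove those in Sections 3 and 4.

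### 1.2 Previous proofs

Without a state, Theorem 1 is due to El Gamal and Aref [2], who used the partial decode-forward scheme of Cover and El Gamal [3]. The stateless versions of the other theorems are due to El Gamal, Hassanpour and Mammen [4] and to Asnani and Permuter [5], the latter building on Willems and van der Meulen [6].

When the relay does not know the state, requiring it to decode can reduce the rate. The insight of [1] is that source and relay can cooperate without decoding, because both know the relay's observations. This is implemented there by *cooperative-bin-forward*. Gattegno, Permuter, Shamai and Özgür [7] later extended that scheme to noncausal states by adding a look-ahead step. The proof in [1] is the simplest earlier proof of Theorem 1 that I know.

### 1.3 What is new

The capacity formulas belong to [1]. The main contribution here is a new achievability proof, which compares with the old one as follows.

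| | Proof in [1] | This proof |
|---|---|---|
| Time structure | Many long blocks | One block |
| Random code | Three superposed codebooks and a binning, per block | One labelled tree |
| Auxiliary rates | Three for the relay and six for multiple access, then eliminated | None |
| Decoder | Backward, two steps per block | Maximum likelihood |
| Tools | Typicality, packing lemma, Fourier–Motzkin elimination | Markov's and Jensen's inequalities |

For the multiple-access converses, one observation about product sets replaces the factorization computations of [1]. This yields a somewhat more general statement, Theorem 3. The relay converse is the usual cut-set argument, as in [1], and is included for completeness.

Several ingredients are classical. Random relay maps, analysed according to which nodes can distinguish two messages, appear in [8, 9]. The rates in [9] are restricted to independent inputs, whereas Theorem 1 needs dependent ones. We obtain the dependence by drawing the source's symbols conditionally on the relay's symbol at each node of the tree. Random tree codes and the use of a power $\rho$ in the union bound can be found in Gallager [10]. We also use Shannon's device of treating functions as input letters [11], and the rectangle property from communication complexity [12].

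## 2. Proof of Theorem 1

The idea is to follow a wrong message through time. As long as it produces the true relay observations, it has to account for both $Y_i$ and $Z_i$, which costs $I_1$ bits per symbol. After the first difference it behaves as an independent codeword for both transmitters, which costs $I_0$ bits per symbol. Wherever the first difference occurs, the total cost is at least about $n\min\{I_0,I_1\}$.

### 2.1 Achievability

Fix a law $p$ of the form (1) and a rate $R<\min\{I_0,I_1\}$. Let $N=\lceil 2^{nR}\rceil$.

**The code.** Consider the tree whose nodes are the words $h$ over $\mathcal Z$ of length less than $n$. Label the nodes independently. At node $h$, draw

$$
\mathsf u(h)\sim p(u),\qquad\text{and then}\qquad \mathsf x(h,m,s)\sim p(x\mid s,\mathsf u(h)),
$$

the latter conditionally independently for all messages $m$ and state letters $s$. At time $i$, the relay and the source send

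$$
U_i=\mathsf u(Z^{i-1}),\qquad X_i=\mathsf x(Z^{i-1},M,S_i).
$$

The source can do this because it computes each $Z_i=g(S_i,U_i,X_i)$ as it goes.

Given the labels and $s^n$, this recursion assigns to every message $m$ a *run* $(u^n(m),x^n(m),z^n(m))$. The destination chooses a message maximizing the likelihood

$$
L(m)=\prod_{i=1}^n W\big(y_i\mid s_i,u_i(m),x_i(m)\big).
$$

We bound the error probability averaged over the labels, counting ties as errors. By symmetry, assume that $M=1$.

**The true message.** Let $\omega=(s^n,u^n,x^n,z^n,y^n)$ be a possible outcome of the transmission. Let $F$ be the event that

$$
\mathsf u(z^{i-1})=u_i\quad\text{and}\quad\mathsf x(z^{i-1},1,s_i)=x_i\qquad\text{for all } i.
$$

The nodes $z^0,\dots,z^{n-1}$ are distinct, so

$$
\Pr(\omega\mid\text{labels})=\mathbf 1_F\prod_i p(s_i)W(y_i\mid s_i,u_i,x_i),
\qquad
\Pr(F)=\prod_i p(u_i,x_i\mid s_i).
$$

This has two consequences.

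**(a)** The tuples $(S_i,U_i,X_i,Z_i,Y_i)$ are i.i.d. with law $p$.

**(b)** For the labels, conditioning on $\omega$ is the same as conditioning on $F$. Hence different nodes remain independent. At the node $z^{i-1}$, we have $\mathsf u(z^{i-1})=u_i$, and $\mathsf x(z^{i-1},m,s_i)$ has law $p(x\mid s_i,u_i)$ for each $m\ne1$. Nodes off the true path keep their original law.

**A wrong message.** Condition on $\omega$ and fix $m\neq1$. Two paths from the root of a tree never meet again once they separate. So, for some $T\in\{1,\dots,n\}$, the run of $m$ uses the true nodes at times $1,\dots,T$ and other nodes afterwards.

The possible runs $(\tilde u^n,\tilde x^n,\tilde z^n)$ with $T=t$ satisfy

$$
\tilde u^t=u^t,\qquad \tilde z^{t-1}=z^{t-1},\qquad \tilde z_t\ne z_t\ \text{ if } t<n,
$$

where $\tilde z_i=g(s_i,\tilde u_i,\tilde x_i)$. Prescribing such a run prescribes two labels at each of $n$ specified nodes. By (b), its conditional probability is

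$$
\prod_{i\le t}p(\tilde x_i\mid s_i,u_i)\prod_{i>t}p(\tilde u_i,\tilde x_i\mid s_i).
$$

Multiply this by $\prod_i W(y_i\mid s_i,\tilde u_i,\tilde x_i)$ and sum over these runs. Dropping the constraint $\tilde z_t\ne z_t$ can only increase the sum, which then factorizes over $i$. The factors are

$$
\begin{aligned}
i<t:&\quad \sum_{x:\;g(s_i,u_i,x)=z_i}p(x\mid s_i,u_i)\,W(y_i\mid s_i,u_i,x)&&=p(y_i,z_i\mid s_i,u_i),\\
i=t:&\quad \sum_{x}p(x\mid s_i,u_i)\,W(y_i\mid s_i,u_i,x)&&=p(y_i\mid s_i,u_i),\\
i>t:&\quad \sum_{u,x}p(u,x\mid s_i)\,W(y_i\mid s_i,u,x)&&=p(y_i\mid s_i).
\end{aligned}
$$

Write $w_i=W(y_i\mid s_i,u_i,x_i)>0$, so that $L(1)=\prod_i w_i$, and put

$$
A_i=\frac{p(y_i,z_i\mid s_i,u_i)}{w_i},\qquad
D_i=\frac{p(y_i\mid s_i,u_i)}{w_i},\qquad
B_i=\frac{p(y_i\mid s_i)}{w_i}.
$$

Summing over $t$ and applying Markov's inequality gives

$$
\Pr\big(L(m)\ge L(1)\mid\omega\big)\le\frac{\mathbb E[L(m)\mid\omega]}{L(1)}\le\sum_{t=1}^n\Pi_t,
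\qquad
\Pi_t=A_1\cdots A_{t-1}\,D_t\,B_{t+1}\cdots B_n. \tag{2}
$$

**Averaging.** By (a), the triples $(A_i,D_i,B_i)$ are i.i.d. copies of a triple $(A,D,B)$. These variables take finitely many values, all positive. Their definitions give

$$
\mathbb E\log A=-I_1,\qquad \mathbb E\log B=-I_0,\qquad
\mathbb E D\le\sum_{s,u,x,y}p(s,u,x)\,p(y\mid s,u)=1.
$$

Let $0<\rho\le1$ and $\theta=\max\{\mathbb E A^\rho,\mathbb E B^\rho\}$. Jensen's inequality gives $\mathbb E D^\rho\le1$, so $\mathbb E\,\Pi_t^\rho\le\theta^{n-1}$. Also, $\min\{1,\sum_t c_t\}\le\sum_t c_t^\rho$ for all $c_t\ge0$. The union bound over $m\ne1$ therefore yields

$$
P_e\le\mathbb E\min\Big\{1,(N-1)\sum_t\Pi_t\Big\}\le n\,2^{n\rho R}\,\theta^{n-1}. \tag{3}
$$

As $\rho\downarrow0$, we have $\rho^{-1}\log\mathbb E A^\rho\to\mathbb E\log A=-I_1$, and likewise $\rho^{-1}\log\mathbb E B^\rho\to-I_0$. Hence $2^{\rho R}\theta<1$ for some $\rho$, and (3) tends to zero. For each $n$, some labelling does at least as well as the average. So $R$ is achievable. ∎

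### 2.2 Converse

Take any code. Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and put $(S,U,X,Z,Y)=(S_Q,U_Q,X_Q,Z_Q,Y_Q)$. Each $U_i$ is a function of $(M,S^{i-1})$, and so is independent of $S_i\sim p(s)$. Thus this tuple has a law of the form (1).

The pair $(M,S^n)$ determines all the inputs and $Z^n$. Hence

$$
H(Y^n,Z^n\mid M,S^n)=H(Y^n\mid M,S^n)=nH(Y\mid S,U,X).
$$

By the chain rule, and because $U_i$ is a function of $Z^{i-1}$,

$$
\begin{aligned}
H(Y^n\mid S^n)&\le\sum_i H(Y_i\mid S_i)\le nH(Y\mid S),\\
H(Y^n,Z^n\mid S^n)&\le\sum_i H(Y_i,Z_i\mid S_i,U_i)\le nH(Y,Z\mid S,U).
\end{aligned}
$$

Subtracting gives $I(M;Y^n\mid S^n)\le nI_0$ and $I(M;Y^n,Z^n\mid S^n)\le nI_1$. By Fano's inequality,

$$
(1-P_e)\log N\le 1+I(M;Y^n\mid S^n)\le 1+n\min\{I_0,I_1\}.
$$

Dividing by $n$ and letting $n\to\infty$ completes the proof of Theorem 1. ∎

## 3. The relay without delay

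Now suppose that $Z_i=g(S_i,X_i)$, and that the relay input $X_{r,i}$ may depend on $Z^i$. The channel to the destination is $W(y\mid s,x_r,x)$.

**Corollary 2** ([1, Theorem 3]). *The capacity is*

$$
\max\min\{I(U,X;Y\mid S),\ H(Z\mid S,U)+I(X;Y\mid S,U,Z)\},
$$

*where the maximum is over $p(u)p(x\mid s,u)$ and functions $X_r=f(U,Z)$, with $|\mathcal U|\le|\mathcal S|(|\mathcal X||\mathcal X_r|-1)+2$.*

*Proof.* For any finite $\mathcal U$ and any $f$, apply Theorem 1 to the channel

$$
W'(y\mid s,u,x)=W\big(y\mid s,f(u,g(s,x)),x\big).
$$

Every code for $W'$ is a code for the relay without delay, which proves achievability.

Conversely, let $\mathcal U$ be the set of all maps $\mathcal Z\to\mathcal X_r$, and let $f(u,z)=u(z)$. Every code for the relay without delay is then a code for $W'$, because $Z^{i-1}$ determines the map that the relay applies to $Z_i$. So Theorem 1 gives the converse too.

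It remains to bound $|\mathcal U|$. Fix $p(x\mid s,u)$ and $f$. The first term of the minimum equals $I(X,X_r;Y\mid S)$, so it is determined by the $|\mathcal S|(|\mathcal X||\mathcal X_r|-1)$ free entries of $p(x,x_r\mid s)$. These entries and the second term are linear in $p(u)$. By Carathéodory's theorem, $d$ linear functions of $p(u)$ can be preserved by a law with at most $d+1$ atoms. This gives the stated bound. ∎

## 4. Multiple-access channels

### 4.1 Encoders that share a deterministic signal

There are now $K$ encoders. Their messages $M_k$ are uniform on sets of sizes $N_k$, and are independent of each other and of the states. The state $\mathbf S=(S_1,\dots,S_K)$ is i.i.d. over time, but its components may be dependent. The inputs $\mathbf V=(V_1,\dots,V_K)$ produce an output $Y$ through a memoryless channel $W(y\mid\mathbf s,\mathbf v)$. They also produce a signal $\mathbf Z=g(\mathbf S,\mathbf V)$, which all encoders observe. Thus encoder $k$ sends

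$$
V_{k,i}=f_{k,i}(M_k,S_k^i,\mathbf Z^{i-1}).
$$

The decoder sees $(\mathbf S^n,Y^n)$ and must recover all the messages. The capacity region is the closure of the set of achievable rate vectors.

Call $g$ *rectangular* if every set $\{\mathbf v:g(\mathbf s,\mathbf v)=\mathbf z\}$ is a Cartesian product of subsets of the $K$ input alphabets.

Consider the laws

$$
p(\mathbf s)\,p(u)\Big(\prod_k p(v_k\mid s_k,u)\Big)W(y\mid\mathbf s,\mathbf v), \tag{4}
$$

where $U$ is a finite auxiliary variable. For nonempty $J\subseteq\{1,\dots,K\}$, write $V_J=(V_k)_{k\in J}$ and $R_J=\sum_{k\in J}R_k$. Put

$$
\eta=H(Y\mid\mathbf S,\mathbf V),\qquad
I_0=H(Y\mid\mathbf S)-\eta,\qquad
I_J=H(Y,\mathbf Z\mid\mathbf S,U,V_{J^c})-\eta.
$$

These quantities are nonnegative, and $I_J$ is nondecreasing in $J$. Let $\mathcal R$ be the set of nonnegative rate vectors such that, for some law (4),

$$
R_J\le\min\{I_0,I_J\}\qquad\text{for all nonempty }J.
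$$

**Theorem 3.** *The capacity region contains $\mathcal R$. If $g$ is rectangular, it equals the closure of $\mathcal R$.*

*Proof of achievability.* Fix a point of $\mathcal R$, a corresponding law, and $\delta>0$. Take $N_k=\lceil2^{n(R_k-\delta)}\rceil$.

Independently at each node $h$ of the tree of $\mathbf Z$-words, draw $\mathsf u(h)\sim p(u)$. Then draw $\mathsf v_k(h,m_k,s_k)\sim p(v_k\mid s_k,\mathsf u(h))$, conditionally independently for all $k,m_k,s_k$. Put $U_i=\mathsf u(\mathbf Z^{i-1})$. Encoder $k$ sends $\mathsf v_k(\mathbf Z^{i-1},M_k,S_{k,i})$, and decoding is by maximum likelihood.

As in Section 2.1, the true outcome $\omega=(\mathbf s^n,u^n,\mathbf v^n,\mathbf z^n,y^n)$ is i.i.d., and conditioning on it fixes just the labels it uses. Consider a message tuple that is wrong exactly in the coordinates $J$.

- At the true node $\mathbf z^{i-1}$, it uses the true values of $(U,V_{J^c})$. Its remaining inputs have law $\prod_{k\in J}p(v_k\mid s_{k,i},u_i)=p(v_J\mid\mathbf s_i,u_i,v_{J^c,i})$.
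- At any other node used at time $i$, its labels have law $p(u,\mathbf v\mid\mathbf s_i)$.

This is property (b), with $(U,V_{J^c})$ in place of $U$ and $V_J$ in place of $X$. So (2) holds after this substitution. The corresponding ratios satisfy $\mathbb E\log A_J=-I_J$, $\mathbb E\log B=-I_0$ and $\mathbb E D_J\le1$.

There are $\prod_{k\in J}(N_k-1)\le2^{n(R_J-\delta)}$ such tuples. As in (3),

$$
P_e\le n\sum_{J\ne\emptyset}2^{n\rho(R_J-\delta)}\max\{\mathbb E A_J^\rho,\mathbb E B^\rho\}^{\,n-1}.
$$

Since $R_J-\delta<\min\{I_0,I_J\}$, every term tends to zero if $\rho$ is small enough. So the rates $\max\{R_k-\delta,0\}$ are achievable. Now let $\delta\downarrow0$.

*Proof of the converse.* Take any code. Following [1], put $U_i=(i,\mathbf S^{i-1},\mathbf Z^{i-1})$. By induction on time, a message tuple produces $\mathbf z^{i-1}$ under the states $\mathbf s^{i-1}$ if and only if

$$
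g\Big(\mathbf s_j,\big(f_{k,j}(m_k,s_k^j,\mathbf z^{j-1})\big)_{k=1}^K\Big)=\mathbf z_j\qquad\text{for all }j<i.
$$

Since $g$ is rectangular, each of these conditions defines a product set of message tuples. Their intersection is again a product set. Given $U_i$, the messages are uniform on this set, and hence independent.

The state $\mathbf S_i$ is independent of $(M_1,\dots,M_K,U_i)$, and $V_{k,i}$ is a function of $(M_k,U_i,S_{k,i})$. Therefore the variables at time $i$ have a law of the form (4). So do the variables at an independent uniform time $Q$, because $U_Q$ includes $Q$. We use this last law.

Given the states and all the messages, both $Y^n$ and $(Y^n,\mathbf Z^n)$ have conditional entropy $n\eta$. We also have $H(Y^n\mid\mathbf S^n,M_{J^c})\le nH(Y\mid\mathbf S)$. Finally, $(M_{J^c},\mathbf S^i,\mathbf Z^{i-1})$ determines $(U_i,V_{J^c,i})$, so the chain rule gives

$$
H(Y^n,\mathbf Z^n\mid\mathbf S^n,M_{J^c})\le\sum_i H(Y_i,\mathbf Z_i\mid\mathbf S_i,U_i,V_{J^c,i})=n(I_J+\eta).
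$$

Hence $I(M_J;Y^n\mid\mathbf S^n,M_{J^c})\le n\min\{I_0,I_J\}$. By Fano's inequality,

$$
(1-P_e)\sum_{k\in J}\log N_k\le1+n\min\{I_0,I_J\}.
$$

Put $r_k=\max\{0,((1-P_e)\log N_k-1)/n\}$. Applying the last inequality to $\{k\in J:r_k>0\}$, and using the monotonicity of $I_J$, shows that $(r_k)_k\in\mathcal R$. Since $\mathcal R$ is closed under decreasing nonnegative rates, letting $n\to\infty$ and $P_e\to0$ finishes the proof. ∎

### 4.2 Partial cribbing

Take two encoders, a state $\mathbf S=(S_1,S_2)$, a channel $W(y\mid\mathbf s,x_1,x_2)$, and cribbed signals $Z_k=g_k(S_k,X_k)$. At time $i$, encoder 1 knows $(M_1,S_1^i,Z_2^{i-1})$. Encoder 2 knows $(M_2,S_2^i,Z_1^{i-1})$ in the *strictly causal* case, and $(M_2,S_2^i,Z_1^i)$ in the *causal* case. The decoder knows both state components.

**Corollary 4** ([1, Theorems 4 and 5]). *In the causal case, the capacity region consists of the nonnegative pairs satisfying*

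$$
\begin{aligned}
R_1&\le H(Z_1\mid U,S_1)+I(X_1;Y\mid\mathbf S,U,X_2,Z_1),\\
R_2&\le H(Z_2\mid U,S_2,Z_1)+I(X_2;Y\mid\mathbf S,U,X_1,Z_2),\\
R_1+R_2&\le H(Z_1,Z_2\mid\mathbf S,U)+I(X_1,X_2;Y\mid\mathbf S,U,Z_1,Z_2),\\
R_1+R_2&\le I(X_1,X_2;Y\mid\mathbf S)
\end{aligned} \tag{5}
$$

*for some $p(u)\,p(x_1\mid u,s_1)\,p(x_2\mid u,s_2,z_1)$ with*

$$
|\mathcal U|\le\min\big\{|\mathcal S_1||\mathcal S_2|(|\mathcal Y|-1)+4,\ \ |\mathcal S_1||\mathcal S_2|(|\mathcal X_1||\mathcal X_2|-1)+3\big\}.
$$

*In the strictly causal case, the same holds with the last factor restricted to $p(x_2\mid u,s_2)$. In that case $H(Z_2\mid U,S_2,Z_1)=H(Z_2\mid U,S_2)$.*

*Proof.* Let $V_1=X_1$ and $V_2=\Phi$, where $\Phi:\mathcal Z_1\to\mathcal X_2$ is the map that encoder 2 applies to the current $Z_1$. Thus $X_2=\Phi(Z_1)$. Allow all maps in the causal case, and only constant maps in the strictly causal case.

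Put $\mathbf Z=(Z_1,Z_2)$. Each encoder can compute its own past cribbed signals, so the codes are exactly those of Section 4.1. The level sets of $\mathbf Z$ are the products

$$
\{x_1:g_1(s_1,x_1)=z_1\}\times\{\phi:g_2(s_2,\phi(z_1))=z_2\}.
$$

Hence Theorem 3 gives the capacity region.

A law $p(\phi\mid u,s_2)$ induces the kernel $p(x_2\mid u,s_2,z_1)=\Pr(\Phi(z_1)=x_2\mid u,s_2)$. Every kernel arises in this way, by drawing the values $\Phi(z_1)$ independently. Constant maps give exactly the kernels that do not depend on $z_1$.

We have $\eta=H(Y\mid\mathbf S,X_1,X_2)$, so $I_{\{1,2\}}$ and $I_0$ are the last two bounds in (5). For the first two, the chain rule gives

$$
\begin{aligned}
I_{\{1\}}+\eta&=H(Z_1\mid\mathbf S,U,\Phi)+H(Y\mid\mathbf S,U,\Phi,Z_1)\\
&=H(Z_1\mid U,S_1)+H(Y\mid\mathbf S,U,X_2,Z_1),\\[2pt]
I_{\{2\}}+\eta&=H(Z_2\mid\mathbf S,U,X_1)+H(Y\mid\mathbf S,U,X_1,Z_2)\\
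&=H(Z_2\mid U,S_2,Z_1)+H(Y\mid\mathbf S,U,X_1,Z_2).
\end{aligned}
$$

In the first computation, $Z_2$ is a function of $(\mathbf S,\Phi,Z_1)$. Given $(\mathbf S,U,\Phi)$, the input $X_1$ has law $p(x_1\mid U,S_1)$. Hence the law of $Y$ given $(\mathbf S,U,\Phi,Z_1)$ involves $\Phi$ only through $X_2$. In the second computation, $Z_1$ is a function of $(\mathbf S,X_1)$, and the law of $Z_2$ given $(\mathbf S,U,X_1)$ depends only on $(U,S_2,Z_1)$. This identifies the region with the closure of (5), taken over all finite $\mathcal U$.

For the cardinality bound we use the Fenchel–Eggleston theorem [13, Appendix A]: every point in the convex hull of a connected compact subset of $\mathbb R^d$ is a convex combination of at most $d$ points of that subset.

For each $u$, the pair of input kernels ranges over a compact convex set. The first three bounds in (5) are averages over $u$ of continuous functions of this pair. The fourth is determined by either of two lists of such averages:

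- the $|\mathcal S_1||\mathcal S_2|(|\mathcal X_1||\mathcal X_2|-1)$ free entries of $p(x_1,x_2\mid\mathbf s)$;
- the $|\mathcal S_1||\mathcal S_2|(|\mathcal Y|-1)$ free entries of $p(y\mid\mathbf s)$, together with $\eta$.

Preserving the first three bounds and one of these lists gives the two stated limits on $|\mathcal U|$. With $|\mathcal U|$ bounded, the region is compact, so no closure is needed. ∎

## 5. A quantitative by-product

Inequality (3) shows that the error probability in Theorem 1 decays exponentially in $n$ at every rate below $C$. It also gives the following bound at fixed error probability.

**Corollary 5.** *For the channel of Theorem 1 and fixed $\varepsilon\in(0,1)$, there are codes of length $n$ with $P_e\le\varepsilon$ and $\log N\ge nC-O(\sqrt n)$.*

*Proof.* Take an optimal law. Let $d$ be the largest value of $D$, and put

$$
\sigma^2=\operatorname{Var}(\log A)+\operatorname{Var}(\log B),\qquad \lambda=\sqrt{2n\sigma^2/\varepsilon}.
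$$

Kolmogorov's inequality says that the partial sums of independent variables with total variance $v$ all stay within $\lambda$ of their means, except with probability at most $v/\lambda^2$. Apply it to the $\log A_i$ in forward order and to the $\log B_i$ in reverse order. (If $\sigma=0$, these sums equal their means.) With probability at least $1-\varepsilon/2$,

$$
\Pi_t\le d\,2^{-(n-1)C+2\lambda}\qquad\text{for every }t.
$$

The first inequality in (3) holds for every $N$, and now gives

$$
P_e\le\varepsilon/2+(N-1)\,n\,d\,2^{-(n-1)C+2\lambda}.
$$

Take $N=\big\lceil \varepsilon\,2^{(n-1)C-2\lambda}/(2nd)\big\rceil$. ∎
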